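# A reaction-diffusion model in the multiplicative noise universality class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a single-species reaction-diffusion system with constant rates and an accessible empty state can undergo the phase transition of the multiplicative noise Langevin equation, contrary to earlier conclusions. The system combines $A\to2A$ and $A\to0$ with pair reactions that conserve the particle number on average. When single-particle turnover is fast enough, its survival probability equals the Langevin order parameter up to an explicit constant factor. This holds in every dimension, uniformly in time, system size and distance to the critical point. For one-sided hopping the critical point is found exactly. We also determine the single-site distribution of the Langevin field near the origin, and find that in the active phase of large systems it has no singularity, integrable or not.

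---

Transitions into an absorbing state are classified largely by the way the noise dies out with the activity. An amplitude proportional to the square root of the field gives directed percolation (DP). An amplitude proportional to the field gives the multiplicative noise (MN) class [1]. On a lattice the MN equation is, in the Itô sense,

$$
du_x=\big[(Lu)_x+au_x-bu_x^2\big]dt+\sqrt D\,u_x\,dW_x,\qquad (Lu)_x=\sum_z w(z)(u_{x+z}-u_x). \tag{1}
$$

The $W_x$ are independent Brownian motions, and finitely many of the rates $w(z)\ge0$ are nonzero. The lattice is $\mathbb Z^d$ or a periodic box of side $\ell$, with $\ell=\infty$ standing for $\mathbb Z^d$. Published estimates of the order parameter exponent in $d=1$ are $\beta\approx1.5$–$1.7$ [2], far from the DP value $0.28$.

Howard and Täuber [3] looked for a reaction-diffusion system in this class without success. Muñoz [4] then argued that none can exist. A finite particle system can always reach its empty state, whereas in the active phase the single-site distribution of Eq. (1) has no non-integrable singularity at the origin. The simulations of Ref. [4] also indicated an integrable singularity in a narrow window above the one-dimensional critical point.

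Other work comes close to the question. Equations like (1) describe branching in an externally imposed random environment [5,6]. Particle systems with pair reactions have exact dual Langevin equations [7,8], which have been studied when the pair reactions remove particles on average [8,9]. When they conserve particles on average, low moments can be computed [10], and a link with MN has been proposed on speculative grounds [11]. To our knowledge, no reaction scheme with constant rates has been shown to have the critical behavior of Eq. (1).

We consider particles that jump by $z$ at rate $w(z)$. On a site holding $n$ particles they react as follows:

$$
A\to2A\ \text{ at rate }\sigma n,\qquad A\to0\ \text{ at rate }\mu n,\qquad 2A\to kA\ \text{ at rate }\lambda_k\,n(n-1). \tag{2}
$$

Here $k\neq2$, and finitely many $\lambda_k$ (at least one) are nonzero. We assume that the pair reactions are *balanced*:

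$$
\sum_k(k-2)\lambda_k=0. \tag{3}
$$

The parameters of Eq. (1) are taken to be

$$
a=\sigma-\mu,\qquad b=\sigma,\qquad D=\sum_k(k-2)^2\lambda_k .
$$

Put $\Gamma=\sum_kk(k-1)(k-2)\lambda_k$, $\varepsilon=\min(1,3D/\Gamma)$ and $a_+=\max(a,0)$. We also assume *fast turnover*, meaning that $\eta$ can be fixed with

$$
\frac{D+a_+}{\sigma}\le\eta<\varepsilon,\qquad\text{and we set}\quad K=\frac{\varepsilon}{\varepsilon-\eta}. \tag{4}
$$

Let $P(t)$ be the probability that the system started from one particle is alive at time $t$. Let $Q(M)$ be the probability of eventual extinction from a Poisson number of particles, of mean $M$, on one site. Let $m(t)=\mathbb E\,u_0(t)$ be the MN order parameter for the initial state $u\equiv\eta$. We prove three results, of which the first is the main one.

1. **Equivalence.** Let the initial particle numbers be independent Poisson variables with means $\rho_x$, finitely many of them nonzero. Let $u(0)=f$ with $0\le f_x\le\eta$. Then, for all $d$, $\ell$ and $t$,
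$$
\mathbb E\,e^{-K\rho\cdot u(t)}\le\mathbb E\prod_x(1-f_x)^{n_x(t)}\le\mathbb E\,e^{-\rho\cdot u(t)}. \tag{5}
$$
In particular,
$$
m(t)\le P(t)\le\frac K\eta\,m(t),\qquad \limsup_{t\to\infty}m(t)\le P(\infty)\le K\liminf_{t\to\infty}m(t). \tag{6}
$$

2. **Critical point.** On $\mathbb Z^d$ there is an $a_c\in[0,D/2]$, depending only on $w$ and $D$, such that $P(\infty)=0$ for $a<a_c$ and $P(\infty)>0$ for $a>a_c$. If $d=1$ and particles jump only one step to the right, at rate $w$, then
$$
a_c=w+\frac D2-Dy_*,\qquad \psi(y_*)=\ln\frac wD,\quad y_*>0, \tag{7}
$$
where $\psi$ is the digamma function.

3. **Single-site distribution.** Take symmetric nearest-neighbor hopping and $a>a_c$. There are constants $c,C,h_0,\ell_0>0$ such that, for $\ell_0\le\ell\le\infty$ and $t\ge h\ge h_0$,
$$
e^{-Ch\min(h,\ell)^d}\le\mathbb P\big(u_0(t)\le e^{-h}\big)\le e^{-ch\min(h,\ell)^d}. \tag{8}
$$
This holds for Eq. (1) with any $b,D>0$ and any constant positive initial state. For the particles it implies that, for large $M$, $-\ln Q(M)$ lies between two constant multiples of $\ln M\,\min(\ln M,\ell)^d$.

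The simplest example is $2A\to3A$ and $2A\to A$ at a common rate $\lambda$, for which $D=2\lambda$ and $\varepsilon=1$. Fix $\sigma\ge8\lambda$ and use $\mu$ as the control parameter. On the whole range $a\le D$, which contains the transition, we can take $\eta=1/2$ and obtain

$$
m(t)\le P(t)\le4\,m(t).
$$

Any power law obeyed by $m$, in $t$, in $a-a_c$ or in $\ell$, is therefore obeyed by $P$ with the same exponent.

## I. Analysis of the reaction-diffusion model

By Appendix A it suffices to prove Eq. (5) on a finite set of sites, where departing particles are removed and all fields vanish outside.

We use a standard interpolation [12,13]. Let $Y$ and $Y'$ be independent processes whose generators act on the two arguments of $F(y,y')$ and satisfy $\mathcal G F\le\mathcal G'F$. Then

$$
\mathbb E F(Y_t,Y'_0)\le\mathbb E F(Y_0,Y'_t), \tag{9}
$$

because $\mathbb EF(Y_s,Y'_{t-s})$ has derivative $\mathbb E(\mathcal G-\mathcal G')F\le0$ in $s$. Equal generators give equality. Integrability is checked in Appendix A.

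### A. Master equation

Let $F(n,q)=\prod_x(1-q_x)^{n_x}$ and $\partial_x=\partial/\partial q_x$. Applying the jumps and the reactions (2) to $F$ gives

$$
\mathcal G_nF=\sum_x\Big\{\big[(Lq)_x+aq_x-\sigma q_x^2\big]\partial_x+g(q_x)\,\partial_x^2\Big\}F, \tag{10}
$$

where

$$
g(q)=\sum_k\lambda_k\big[(1-q)^k-(1-q)^2\big].
$$

In general $g(0)=0$ and $g'(0)=-\sum_k(k-2)\lambda_k$. A net loss of particles by pair reactions thus makes $g$ linear at the origin, which is the square-root noise of DP. Balance removes the linear term and gives $g''(0)=D$. From

$$
g''(q)=\sum_k\lambda_k\big[k(k-1)(1-q)^{k-2}-2\big]
$$

we get $g''\le D$ on $[0,2]$ and $g''\ge D-\Gamma q$ on $[0,1]$. Integrating twice,

$$
2g(q)\le Dq^2\qquad(0\le q\le2), \tag{11}
$$

$$
2g(q)\ge Dq^2\Big(1-\frac{\Gamma q}{3D}\Big)\ge Dq^2\Big(1-\frac q\varepsilon\Big)^2\qquad(0\le q\le\varepsilon). \tag{12}
$$

### B. Lower bound on survival

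Convexity of $k\mapsto(1-q)^k$ and Eq. (3) give $g\ge0$ on $[0,1]$. Also $g(2)\le0$. Let $q_*$ be the first zero of $g$ in $[1,2]$. The right side of Eq. (10) is the generator of

$$
dq_x=\big[(Lq)_x+aq_x-\sigma q_x^2\big]dt+\sqrt{2g(q_x)}\,dW_x,\qquad 0\le q_x\le q_* . \tag{13}
$$

This is a dual equation of the kind found in Refs. [7,8]. Take $q(0)=f$. Using Eq. (9) with equality and averaging over the Poisson initial state,

$$
\mathbb E\prod_x(1-f_x)^{n_x(t)}=\mathbb E\,e^{-\rho\cdot q(t)}. \tag{14}
$$

To compare $q$ with $u$, we introduce a lattice version of Mytnik's process [5]:

$$
dX_x=\big[(L^\dagger X)_x+aX_x\big]dt+\sqrt{2\sigma X_x+DX_x^2}\;dB_x,\qquad X(0)=\rho .
$$

Here $L^\dagger$ is the transpose of $L$ and the $B_x$ are new Brownian motions. For $E=e^{-X\cdot q}$,

$$
\mathcal G_XE=\Big[-X\cdot(Lq+aq-\sigma q^2)+\frac D2\sum_xX_x^2q_x^2\Big]E .
$$

This is exactly the generator of Eq. (1) acting on the variable $q$. The generator of Eq. (13) gives the same expression with $g(q_x)$ in place of $Dq_x^2/2$, which is smaller by Eq. (11). Two applications of Eq. (9) yield

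$$
\mathbb E\,e^{-\rho\cdot q(t)}\le\mathbb E\,e^{-X(t)\cdot f}=\mathbb E\,e^{-\rho\cdot u(t)} .
$$

Together with Eq. (14), this is the right inequality in (5).

### C. Upper bound on survival

The opposite inequality requires a field with less noise than Eq. (13). We obtain one by compressing $u$ into the interval $[0,\varepsilon)$. The field $v=Ku$ solves Eq. (1) with $b$ replaced by $\sigma/K$. Set

$$
\varphi(v)=\frac{v}{1+v/\varepsilon},\qquad \varphi_x=\varphi(v_x).
$$

This function is increasing and concave, and it satisfies

$$
v\varphi'=\varphi\Big(1-\frac\varphi\varepsilon\Big),\qquad v^2\varphi'=\varphi^2,\qquad v^2\varphi''=-\frac{2\varphi^2}{\varepsilon}\Big(1-\frac\varphi\varepsilon\Big).
$$

By Itô's formula, the noise in $\varphi_x$ has variance $D\varphi_x^2(1-\varphi_x/\varepsilon)^2$ per unit time. By Eq. (12) this is at most $2g(\varphi_x)$.

Concavity gives $\varphi'(v_x)(Lv)_x\ge(L\varphi)_x$, so the drift of $\varphi_x$ is at least

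$$
(L\varphi)_x+a\varphi_x-\Big(\frac\sigma K+\frac{a_++D}{\varepsilon}\Big)\varphi_x^2\;\ge\;(L\varphi)_x+a\varphi_x-\sigma\varphi_x^2 .
$$

The last step uses Eq. (4) and $1/K=1-\eta/\varepsilon$.

On $[0,1]$ we have $\partial_xF\le0$ and $\partial_x^2F\ge0$, and the noises at different sites are independent. Comparison with Eq. (10) therefore gives $\mathcal G_vF(n,\varphi(v))\le\mathcal G_nF(n,\varphi(v))$. By Eq. (9),

$$
\mathbb E\,e^{-\rho\cdot\varphi(Ku(t))}\le\mathbb E\prod_x\big(1-\varphi(Kf_x)\big)^{n_x(t)} .
$$

Finally, $\varphi(Ku)\le Ku$, and $\varphi(Kf_x)\ge f_x$ whenever $f_x\le\eta$. This proves the left inequality in (5).

### D. Survival probability

Write $|n|=\sum_xn_x$. In Eq. (5) take $f\equiv\eta$ and $\rho=r\delta_0$, subtract from one, divide by $r$, and let $r\to0$. For the system started from one particle this gives

$$
m(t)\le\mathbb E\big[1-(1-\eta)^{|n(t)|}\big]\le Km(t). \tag{15}
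$$

The bracket vanishes on the empty state and otherwise lies in $[\eta,1]$. This proves the first part of (6). The choice $f=\eta\delta_y$ compares in the same way the probability that site $y$ is occupied with the MN field grown from a seed, so spatial scaling carries over too.

Equation (4) forces $\mu>0$. From any state with at most $N$ particles, the probability that only deaths occur until extinction is bounded below by a constant depending on $N$. Hence, almost surely, either the system dies or $|n(t)|\to\infty$. The middle term of Eq. (15) therefore tends to $P(\infty)$, which completes the proof of (6). For the same reason, Eq. (5) with $\rho=M\delta_0$ gives

$$
\limsup_{t\to\infty}\mathbb E\,e^{-KMu_0(t)}\le Q(M)\le\liminf_{t\to\infty}\mathbb E\,e^{-Mu_0(t)} . \tag{16}
$$

Equation (16) shows why the argument of Ref. [4] does not apply. The empty state is accessible, so $Q(M)>0$. But the MN field corresponds to the chance of surviving, not to the particle density. The inequality $Q(M)>0$ is matched by the positivity of a Laplace transform, which needs no singularity at $u=0$.

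### E. Role of the two conditions

Balance is necessary for (6). Let $\Delta=\sum_k(k-2)\lambda_k$, and suppose $\sigma,\mu>0$.

If $\Delta<0$, the drift of $|n|$ is $a|n|+\Delta\sum_xn_x(n_x-1)$. On a finite lattice this is below $-1$ for large $|n|$. The system keeps returning to bounded populations and dies for every $a$, whereas Eq. (1) has an active phase there.

If $\Delta>0$, then for small $s>0$ the quantity $e^{-sn_x}$ has negative drift whenever $n_x$ exceeds some threshold. With positive probability a large $n_x$ never returns to that threshold. The system then survives, possibly by exploding, for every $a$, whereas $m(t)\to0$ for $a<0$.

Some condition on turnover is needed as well. If $\mu=\lambda_0=0$ the last particle never dies, even when $0<\sigma<a_c$. We do not claim that (4) is the optimal condition.

## II. Location of the critical point

The criterion below is the analogue of the known one for branching in a random environment [6]. We give the proof because Sec. III uses part of it.

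Let $Z_t(x,y)$ be the solution at $x$ of Eq. (1) with $a=b=0$, started from $\delta_y$. Let $\xi$ be the random walk with generator $L$, and $\pi_t$ its transition probability. The Feynman–Kac formula expresses $Z_t(x,y)$ as the average, over walks started at $x$, of

$$
\exp\Big[\sqrt D\int_0^t dW_{\xi(t-s)}(s)-\frac{Dt}2\Big]\,\mathbf 1_{\{\xi(t)=y\}} .
$$

Define

$$
a_c=-\sup_{t>0,\;z}\ \frac1t\,\mathbb E\ln Z_t(0,z). \tag{17}
$$

By Jensen's inequality, $\mathbb E\ln Z_t(0,z)$ lies between $\ln\pi_t(0,z)-Dt/2$ and $\ln\pi_t(0,z)$. Since $\max_z\pi_t(0,z)$ decays at most as a power of $t$, we have $0\le a_c\le D/2$.

### A. Absorbing phase

Let $a+2\delta<a_c$ with $\delta>0$. Dropping the nonlinear term gives $u_0(t)\le\eta e^{at}\sum_zZ_t(0,z)$.

Each $\ln Z_t(0,z)$ is a Lipschitz function of the noise, with constant $\sqrt{Dt}$ in the Cameron–Martin norm. By Gaussian concentration [14], it exceeds $(\delta-a_c)t$ with probability at most $e^{-\delta^2t/2D}$. A union bound shows that the terms with $|z|\le Rt$ contribute an amount tending to zero in probability.

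The remaining terms have mean $\eta e^{at}\,\mathbb P(|\xi(t)|>Rt)$, which tends to zero for large $R$. Thus $u_0(t)\to0$ in probability, and Eq. (16) gives certain extinction.

### B. Active phase

For $a>a_c$, choose $T$ and $z$ with $aT+\mathbb E\ln Z_T(0,z)>0$. By monotone convergence this remains true when the walks are confined to a large cube $\mathcal B$, centered at the origin and of odd side $\ell_0\ge3$.

Let $Y(s)$ solve Eq. (1) in $\mathcal B$ with $b=0$ and $Y(0)=\delta_z$. Since $Y_x\le|Y|$, the field

$$
\frac{u_z(0)\,Y(s)}{1+b\,u_z(0)\int_0^s|Y|}
$$

is a subsolution of Eq. (1). Therefore

$$
\frac1{u_0(T)}\le\frac{\alpha}{u_z(0)}+\alpha',\qquad \alpha=\frac1{Y_0(T)},\quad \alpha'=b\,\alpha\int_0^T|Y|. \tag{18}
$$

Jensen's inequality over the walks bounds $\alpha$ by a lognormal variable, so $\alpha$ and $\alpha'$ have all moments. As $\mathbb E\ln\alpha<0$, there is a $\kappa\in(0,1]$ with $\mathbb E\alpha^\kappa<1$. Applying Eq. (18) on successive time intervals, and using independence and translation invariance,

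$$
\mathbb E\,u_0(kT+T)^{-\kappa}\le\mathbb E\alpha^\kappa\;\mathbb E\,u_0(kT)^{-\kappa}+\mathbb E\alpha'^\kappa . \tag{19}
$$

These moments are thus bounded in $k$. Hence $m(kT)$ stays away from zero, and $P(\infty)>0$ by (6).

For symmetric hopping we may take $z=0$. Indeed, $Z_{2T}(0,0)$ is at least a product of two variables distributed as $Z_T(0,z)$. Equation (19) then also holds for the solution $u^{\mathcal B}$ of Eq. (1) in the isolated cube $\mathcal B$.

### C. One-sided hopping

Let $B_i(s,s')$ be the increments of independent standard Brownian motions, and put

$$
I_N(t)=\int_{0<s_1<\dots<s_N<t}e^{B_0(0,s_1)+B_1(s_1,s_2)+\dots+B_N(s_N,t)}\,ds .
$$

Moriarty and O'Connell [15] proved that, for each $\nu>0$,

$$
\lim_{N\to\infty}\frac1N\ln I_N(N/\nu)=\inf_{y>0}\big[y/\nu-\psi(y)\big]
$$

almost surely. By Gaussian concentration the limit also holds in mean.

For one-sided hopping, $Z_t(0,N)$ has the law of $e^{-(w+D/2)t}(w/D)^NI_N(Dt)$. Since $\mathbb E\ln Z$ is superadditive, the supremum in Eq. (17) is the supremum of its limits along the rays $N=\nu Dt$:

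$$
-a_c=-w-\frac D2+D\sup_{\nu>0}\,\inf_{y>0}\Big[y-\nu\Big(\psi(y)-\ln\frac wD\Big)\Big].
$$

Taking $y=y_*$ shows that the last supremum is at most $y_*$. For $\nu=1/\psi'(y_*)$ the bracket is convex in $y$ and stationary at $y_*$, so this value is attained. Equation (7) follows.

For $w=D$ we get $a_c=(3/2-1.4616\ldots)D\approx0.038D$. When $0<a<a_c$, extinction is certain although the mean population grows as $e^{at}$.

## III. Analysis of the single-site effective potential

### A. Zero dimensions

For one site and $a>D/2$, the stationary density of Eq. (1) is proportional to $u^{2a/D-2}e^{-2\sigma u/D}$ [4]. Equation (16) becomes

$$
\Big(1+\frac{KDM}{2\sigma}\Big)^{1-2a/D}\le Q(M)\le\Big(1+\frac{DM}{2\sigma}\Big)^{1-2a/D}.
$$

The variable exponent of the single-site distribution thus appears directly in the extinction probability.

This case also provides a check. For $\lambda_1=\lambda_3=\lambda$ the model is a birth-death chain, so

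$$
\frac1{P(\infty)}=\sum_{j\ge0}\,\prod_{i=0}^{j-1}\frac{\mu+\lambda i}{\sigma+\lambda i}=\frac{\sigma-D/2}{a-D/2}.
$$

The stationary mean of $u$ is $(a-D/2)/\sigma$, in agreement with (6).

### B. Higher dimensions: upper bound

We now take nearest-neighbor hopping at rate $w$, with $a>a_c$. Constants do not depend on $t$, $h$ or $\ell$.

A small value at one site requires many disjoint regions to fail together. This mechanism is familiar from lower large deviations of the linear equation [16], whose negative moments at weak noise are treated in Ref. [17]. Here it must be combined with saturation, throughout the active phase.

Put $H_x=\max(0,-\ln u_x)$. For a time window $[s,s+\tau]$ with $\tau\le1$, let $O_x$ be the maximum of $\sqrt D\,|W_x(s')-W_x(s)|$ over the window. Appendix B shows that, if $y=x$ or $y$ is a neighbor of $x$,

$$
H_x(s+\tau)\le H_y(s)+C+\ln(1/\tau)+2O_x+2O_y . \tag{20}
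$$

When $y=x$, the term $\ln(1/\tau)$ can be omitted and the bound also holds in an isolated cube. Together with Eq. (19), this gives

$$
\sup_t\mathbb E\,e^{\kappa H^{\mathcal B}_0(t)}<\infty . \tag{21}
$$

Fix an integer $N\ge1$ with $J=\ell_0N\le\ell$. Place $N^d$ disjoint copies of $\mathcal B$ at the points $\ell_0j$, where $j\in\{0,\dots,N-1\}^d$. Join each center to the origin through the points

$$
x_r(j)=\lfloor rj/N\rfloor,\qquad r=J,J-1,\dots,0,
$$

with the integer part taken in each coordinate. Round $r$ leads from $x_r$ to $x_{r-1}$ in $d$ steps. Each step changes one coordinate by $0$ or $1$ and lasts a time

$$
\tau_r=(r/J)^d .
$$

The steps are short near the origin, where the paths crowd together. The total duration $t_*$ is at most $dJ$, and $\sum_r\ln(1/\tau_r)=d\ln(J^J/J!)\le dJ$.

If $j$ is chosen uniformly, a given coordinate of $x_r(j)$ takes any given value with probability at most $1/r+1/N\le(1+\ell_0)/r$. A given site is therefore visited in round $r$ with probability at most $Cr^{-d}$.

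For $t\ge dJ$, sum Eq. (20) along each path and average over $j$:

$$
H_0(t)\le CJ+\frac1{N^d}\sum_jH_{\ell_0j}(t-t_*)+\sum_{i,x}\omega_{i,x}O_{i,x}. \tag{22}
$$

The index $i$ labels the steps. The weights are deterministic, with $\sum_x\omega_{i,x}=4$ and $0\le\omega_{i,x}\le Cr^{-d}$ in round $r$.

We take the exponential moment of order $p=\kappa N^d$. Each $H_{\ell_0j}$ is bounded by the corresponding variable of its isolated cube, and those variables are independent. By Eq. (21), the first sum contributes a factor of at most $e^{CN^d}$.

The $O_{i,x}$ are independent of each other and of the earlier noise. Gaussian concentration gives $\ln\mathbb Ee^{sO_{i,x}}\le Cs+Ds^2\tau_r/2$ for $s\ge0$. The second sum therefore contributes a factor of at most

$$
\exp\Big(CpJ+Cp^2\sum_{r=1}^J\tau_rr^{-d}\Big)=\exp\big(CpJ+Cp^2J^{1-d}\big)\le e^{C'pN}.
$$

Altogether $\mathbb Ee^{pH_0(t)}\le e^{C_1pN}$, where we may assume $C_1\ge d\ell_0$. Markov's inequality gives

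$$
\mathbb P\big(u_0(t)\le e^{-h}\big)\le\exp\big[-\kappa N^d(h-C_1N)\big].
$$

Choose $N=\lfloor\min(h/2C_1,\ \ell/\ell_0)\rfloor$. This is admissible for $t\ge h\ge2C_1$ and proves the upper bound in (8).

### C. Higher dimensions: lower bound

Let $\widetilde{\mathbb P}$ be the law under which $W_x$ has drift $-(a+2)/\sqrt D$ during $[t-h,t]$, at all sites within distance $Rh$ of the origin. Its relative entropy with respect to $\mathbb P$ is

$$
S\le\frac{(a+2)^2}{2D}\,h\,\min(2Rh+1,\ell)^d .
$$

Fix $R$ so large that the walk leaves this region within time $h$ with probability at most $e^{-(a+2)h}$. Dropping the nonlinear term during $[t-h,t]$ gives

$$
\widetilde{\mathbb E}\,u_0(t)\le2\,m(t-h)\,e^{-2h}.
$$

The function $m$ is bounded (Appendix A). For large $h$, the event $\mathcal E=\{u_0(t)\le e^{-h}\}$ therefore has $\widetilde{\mathbb P}(\mathcal E)\ge1/2$. The entropy inequality

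$$
\widetilde{\mathbb P}(\mathcal E)\ln\frac1{\mathbb P(\mathcal E)}\le S+\ln2
$$

gives the lower bound in (8).

### D. Consequences

The bounds (8) are uniform in time, so they pass to every limit law as $t\to\infty$. An integrable singularity of the density at the origin would give $\mathbb P(u\le e^{-h})\ge c'e^{-h}$. For any fixed $a>a_c$, Eq. (8) excludes this once $\ell$ is large. The singularity reported in Ref. [4] must therefore be a finite-size or pre-asymptotic effect. On $\mathbb Z^d$, minus the logarithm of the cumulative distribution grows as $|\ln u|^{d+1}$.

The statement about $Q(M)$ follows from Eqs. (8) and (16), using

$$
\mathbb Ee^{-KMu}\ge e^{-K}\,\mathbb P(u\le1/M),\qquad \mathbb Ee^{-Mu}\le\mathbb P(u\le M^{-1/2})+e^{-\sqrt M}.
$$

Without pair reactions $Q(M)$ would decay exponentially in $M$. With them, its decay is lognormal in $d=1$.

## IV. Conclusions

The MN transition is realized by an infinite family of single-species reaction-diffusion systems with no external noise. Their survival probability is bounded above and below by the MN order parameter, with constants that remain finite at the critical point. The identification therefore does not rely on an expansion or on discarding terms as irrelevant. The single-site distribution, previously used to argue against such systems, determines their extinction probability.

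The results have limits. They concern lattices, and they require the relation (3) among the rates, which cannot be dropped. The order parameter is the survival probability, while the population of a surviving system grows without bound. We have shown that the exponents are shared with Eq. (1), but we have not computed them, and the constants in Eq. (8) do not match.

## Appendix A

We collect here the standard facts used above.

*Langevin equation.* The substitution $u_x=e^{\sqrt DW_x-Dt/2}\,\tilde u_x$ turns Eq. (1) into ordinary differential equations with nonnegative couplings. For fixed noise, the solution is therefore nonnegative, increases with the initial data and the domain, decreases with $b$, and dominates subsolutions. It is bounded by the linear solution, so it has all moments. On $\mathbb Z^d$ it is the increasing limit of the solutions in cubes. For $u(0)\equiv\eta$, homogeneity gives $\dot m\le am-bm^2$, and hence $m\le\max(\eta,a_+/b)$.

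*Particles.* When the generator acts on $|n|^p$, with $p$ a positive integer, the pair terms of order $|n|^{p+1}$ cancel by Eq. (3). What remains is at most $C_p(1+|n|^p)$. The process therefore does not explode and has all moments. Only finitely many events occur up to time $t$, so the process on $\mathbb Z^d$ agrees up to time $t$ with the one in a large cube, with probability tending to one. Equation (5) passes to the limit by bounded convergence.

*Auxiliary diffusions.* On a finite set, the equations for $q$ and $X$ have continuous coefficients of at most linear growth on their domains. At $q_x=0$, $q_x=q_*$ and $X_x=0$ the corresponding noise vanishes and the drift does not point outward. At $q_*$ this uses $q_*\ge1$ and $a\le\sigma$. Weak solutions with all moments therefore exist in the stated domains. Uniqueness is not used.

*Interpolation.* In every application of Eq. (9), $F$ is bounded and its images under the generators are bounded by polynomials in the variables. The moment bounds above justify the differentiation.

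## Appendix B

We prove Eq. (20). On the window $[s,s+\tau]$, set

$$
U_x(s')=e^{-\sqrt D[W_x(s')-W_x(s)]}u_x(s'),\qquad V_x=\min(U_x,e^{-O_x}),\qquad \hat u_x=\min(u_x,1).
$$

Let $c_1=|a|+b+D/2+2dw$. For any neighbor $y$ of $x$ we claim that, almost everywhere in time,

$$
\dot V_x\ge-c_1V_x+w\,e^{-O_x}\hat u_y . \tag{B1}
$$

Where $U_x<e^{-O_x}$ we have $u_x\le1$, and (B1) follows from the ordinary differential equation for $U_x$. On the remaining set, $\dot V_x=0$ almost everywhere, and the right side is nonpositive because $w\le c_1$.

The definitions also give $V_x(s)\ge e^{-O_x}\hat u_x(s)$ and $\hat u_x\ge e^{-O_x}V_x$. Dropping the source in (B1), we obtain

$$
\hat u_x(s')\ge e^{-c_1-2O_x}\,\hat u_x(s)
$$

throughout the window. This is the case $y=x$. It uses no inflow from neighbors, so it holds in an isolated cube as well.

Applying this bound at $y$ and integrating the source in (B1) gives

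$$
\hat u_x(s+\tau)\ge w\,\tau\,e^{-2c_1-2O_x-2O_y}\,\hat u_y(s).
$$

Taking logarithms proves Eq. (20).
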